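\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\F{\mathbb F}\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}
\def\cJ{\mathcal J}\def\cP{\mathcal P}\def\cQ{\mathcal Q}
\def\cW{\mathcal W}\def\cZ{\mathcal Z}\def\cO{\mathcal O}
\def\rE{\mathrm E}

\title[Higher energies and sum-product exponents]{The Balog--Wooley Exponent for Higher Energies and Sum-Product Bounds in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An example of Balog and Wooley shows that a set $\cA$ cannot always be split into two parts whose $k$-fold additive and multiplicative energies, respectively, are much below $(\#\cA)^{(4k-1)/3}$. We prove that this example is not extremal. The exponent is exceeded in $\R$ for every $k\ge5$, and in $\F_p((t))$, $p\le7$, for every $k\ge3$. The gain comes from additive relations between elements of different sizes, which we measure by local gamma factors. We also construct arbitrarily large sets $\cA\subseteq\F_p((t))$, $p\le 7$, with at most $(\#\cA)^{1.872}$ sums and products. This improves the exponent $1.906$ of Bloom, Sawin, Schildkraut and Zhelezov.
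\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

For a finite subset $\cA$ of a field $F$ and $k\ge2$, let
$$
\rE_k^+(\cA)=\#\{(a_1,\dots,a_{2k})\in\cA^{2k}:a_1+\dots+a_k=a_{k+1}+\dots+a_{2k}\},
$$
and let $\rE_k^\times(\cA)$ count the solutions of the corresponding equation in products. We write $\vartheta_k(F)$ for the infimum of those $\vartheta$ for which every finite $\cA\subseteq F^*$ has a partition $\cA=\cB\sqcup\cC$ with
$$
\max\{\rE_k^+(\cB),\rE_k^\times(\cC)\}\ll(\#\cA)^{\vartheta}.
$$
Balog and Wooley~\cite{BW} discovered that $\vartheta_2(\R)<3$. Sharper upper bounds are in~\cite{RSS,Sh}, and higher energies of sets of integers are studied in~\cite{Mu}.

The standard lower bound also comes from~\cite{BW}. Any subset containing half of
$$
\{(2m-1)2^j:1\le m\le L^2,\ 1\le j\le L\}
$$
has both energies $\gg L^{4k-1}$, by the Cauchy--Schwarz inequality. Hence
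\begin{equation}\label{eq:BW}
\vartheta_k(\R)\ge(4k-1)/3,
\end{equation}
and polynomials give the same bound in $\F_p((t))$. This leads to the question of whether~\eqref{eq:BW} is an equality.

Bloom, Sawin, Schildkraut and Zhelezov~\cite{BSSZ} have disproved the sum-product conjecture over $\R$ by transferring this example to number fields of large degree and bounded root discriminant. They also found sets whose $k$-fold sum and product sets have size at most $(\#\cA)^{O(\log k/\log\log k)}$. It follows that~\eqref{eq:BW} is strict once $k$ exceeds an unspecified constant. We know of no earlier result for small $k$.

\subsection{Beyond the Balog--Wooley example}

We answer the question over $\R$ for all but three values of $k$, and in small characteristic for all but one.

\begin{theorem}\label{thm:R}
For every $k\ge5$ we have $\vartheta_k(\R)>(4k-1)/3$.
\end{theorem}

\begin{theorem}\label{thm:p}
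Let $p\in\{2,3,5,7\}$. For every $k\ge3$ we have $\vartheta_k(\F_p((t)))>(4k-1)/3$.
\end{theorem}

The argument for~\eqref{eq:BW} counts only additive relations whose terms have comparable size. Relations between terms of different sizes improve the count by a constant factor. In a global field this factor is gained at many places at once, and we show that the total gain can exceed the loss due to the discriminant.

\subsection{The range of $k$}

We do not settle the original case $k=2$, nor the cases $k=3,4$ over $\R$. The proof of Theorem~\ref{thm:R} needs infinitely many number fields in $\R$ whose root discriminants are below a threshold depending on $k$. For $k=2,3,4,5$ one may take the thresholds
$$
38.8,\qquad 52.2,\qquad 65.6,\qquad 79.0.
$$
The tower of Hajir, Maire and Ramakrishna~\cite{HMR}, with root discriminant below $78.43$, meets only the last of these.

\subsection{Small sum sets and product sets}

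It is shown in~\cite{BSSZ} that the sum-product conjecture fails in $\F_q((t))$ too, with exponent $1.906$ for $q=1024$. The curves used for Theorem~\ref{thm:p} give a smaller exponent, already in the subfield $\F_2((t))$.

\begin{theorem}\label{thm:SP}
Let $p\in\{2,3,5,7\}$. There are arbitrarily large finite sets $\cA\subseteq\F_p((t))$ with
$$
\max\{\#(\cA+\cA),\#(\cA\cdot\cA)\}\le(\#\cA)^{1.872}.
$$
\end{theorem}

Explicit exponents over $\R$ have been obtained by Zhang, Zeng and Wang~\cite{ZZW} and by Jia and Shen~\cite{JS}. As in~\cite{JS}, we let valuations vary in both directions. We make no claim about the real sum-product exponent.

\subsection{Notation}

Throughout, $k$ and $p$ are fixed, implied constants may depend on them, and
$$
s=\frac1{2k},\qquad r=\frac{2k}{2k-1}=\frac1{1-s},\qquad q=p^2.
$$

A local field $K_v$ is $\R$, $\C$ or $\F_q((t))$. It carries the normalised absolute value $|\cdot|_v$, which on $\C$ is the square of the modulus. We put $u(x)=\log|x|_v$. Fourier transforms are taken with the character $\exp(2\pi i\operatorname{Tr}x)$ in the archimedean case, and otherwise with a character whose conductor is the valuation ring $\cO_v$. The measure $dx$ is self-dual, and $d^\times x=dx/|x|_v$. We use the constants
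$$
\begin{array}{c|c|c}
K_v&\omega_v&\gamma_v\\ \hline
\R&2&\pi^{1/2-s}\,\Gamma(s/2)/\Gamma((1-s)/2)\\
\C&2\pi&(2\pi)^{1-2s}\,\Gamma(s)/\Gamma(1-s)\\
\F_q((t))&(1-1/q)/\log q&(1-q^{s-1})/(1-q^{-s})
\end{array}
$$
Under $u$, the measure $d^\times x$ becomes $\omega_v\,du$ in the first two cases. In the third it gives mass $\omega_v\log q$ to each multiple of $\log q$.

Put $Z(\varphi,s)=\int\varphi(x)|x|_v^s\,d^\times x$. Tate's local functional equation~\cite{Ta} states that
\begin{equation}\label{eq:Tate}
Z(\varphi,s)=\gamma_v\,Z(\widehat\varphi,1-s)
\end{equation}
for every Schwartz--Bruhat function $\varphi$.

\section{Preliminary results}

We start with the fields. The passage to the fixed field of a complex conjugation in the first lemma is also used in~\cite{ZZW}.

\begin{lemma}\label{lem:NF}
There are number fields $K\subseteq\R$ of arbitrarily large degree $d$ with $|\Delta_K|\le\delta^d$, where $\delta=78.43$.
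\end{lemma}

\begin{proof}
Let $F_0$ be the sextic field generated by a real root of
$$
X^6+X^4-4X^3-7X^2-X+1.
$$
Hajir and Maire~\cite{HM} construct a totally complex quadratic extension $F_1/F_0$ with a prime $\mathfrak p$ of norm $9$. By~\cite[Section~3.3]{HMR}, the maximal pro-$2$ extension $M/F_1$ that is unramified outside $\mathfrak p$ and has ramification index at most $4$ at $\mathfrak p$ is infinite, and its finite subfields have root discriminant less than $\delta$.

Modulo $3$, the polynomial is a linear factor times an irreducible quintic. So $\mathfrak p$ is the only prime of $F_1$ above the prime of norm $3$ in $F_0$, and therefore $M/F_0$ is Galois. Embed $M$ in $\C$ over $F_0\subseteq\R$. It is stable under complex conjugation, so $M\cap\R$ has infinite degree. We take its finite subfields.
\end{proof}

\begin{lemma}\label{lem:FF}
There are function fields $K\subseteq\F_p((t))$ with constant field $\F_p$ and genus $g\to\infty$ that have a rational place $O$ and $N$ places of degree two, where
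$$
\frac{g\log p}{N}\to D:=\frac{2\log p}{p-1}.
$$
\end{lemma}

\begin{proof}
Take the modular curves $X_0(\ell)$ over $\F_p$, with $\ell\to\infty$ prime. Completion at a rational cusp $O$ gives the embedding. Let $B_i$ be the number of places of degree $i$. By~\cite{Ih,TVZ} we have $B_1+2B_2\ge(p-1+o(1))g$. The generalised Drinfeld--Vl\u adu\c t bound~\cite{TV} gives
$$
\frac{B_1}{\sqrt p-1}+\frac{2B_2}{p-1}\le(1+o(1))g.
$$
Hence $B_1=o(g)$ and $B_2\sim(p-1)g/2$.
\end{proof}

We treat the two families together. In each case we define a set $S$ of $N$ places, a number $\Omega$, and a lattice $\Lambda_n\subseteq K$ in $K_S=\prod_{v\in S}K_v$ of covolume $1/Y_n$.
\begin{itemize}
\item For a number field, $S$ consists of the archimedean places, $\Omega=|\Delta_K|^{1/2}$, $\Lambda_n=n^{-1}\cO_K$ and $Y_n=n^d/\Omega$.
\item For a function field, $S$ consists of the places of degree two and $\Omega=p^{g-1}$. The lattice $\Lambda_n$ consists of the functions that are regular outside $S\cup\{O\}$ and have a pole of order at most $n$ at $O$. By the Riemann--Roch theorem, $Y_n=p^n/\Omega$.
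\end{itemize}
Products of $k$ elements of $\Lambda_n$ lie in $\Lambda_{n'}$, where $n'=n^k$ or $n'=kn$, respectively. In both cases
\begin{equation}\label{eq:Y}
Y_{n'}=Y_n^k\,\Omega^{k-1}.
\end{equation}

Given $\varepsilon\in(0,1/k)$, let $\eta=\varepsilon$ for number fields and $\eta=\log q$ for function fields. For $m\in\Z^S$ define the cell
$$
\cZ(m)=\{x\in K_S:\eta m_v\le u(x_v)<\eta(m_v+1)\text{ for all }v\in S\}.
$$

\begin{lemma}\label{lem:count}
Fix $\varepsilon$ and $T\ge1$. There is a constant $C$, independent of $K$, such that the following hold when $Y_n\ge C^N$ and $N$ is large.
\begin{itemize}
\item[(i)] The annihilator $\Lambda_n^\perp$ has no nonzero point with $|\xi_v|_v\le T$ for all $v\in S$.
\item[(ii)] If $0\le\eta\sum_vm_v\le k\varepsilon N$, then
$$
\#(\Lambda_n\cap\cZ(m))=e^{O(\varepsilon N)}\,Y_n\prod_{v\in S}(\omega_v\eta).
$$
\end{itemize}
\end{lemma}

\begin{proof}
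Let $K$ be a function field, with uniformisers $\pi_v$. The Riemann--Roch theorem gives $\Lambda_n+\prod_v\pi_v^b\cO_v=K_S$ when $n-2bN>2g-2$. Taking annihilators, with $q^b\ge T$, proves~(i).

Next, $\Lambda_n\cap\cZ(m)$ consists of the elements of the Riemann--Roch space of $nO+\sum m_vv$ whose leading coefficients at the places of $S$ are all nonzero. If $n+2\sum m_v-2N>2g-2$, the leading coefficients map this space onto $\F_q^N$. Thus
\begin{equation}\label{eq:RR}
\#(\Lambda_n\cap\cZ(m))=p^{n+1-g}q^{\sum m_v}(1-1/q)^N,
\end{equation}
which proves~(ii).

Now let $K$ be a number field. Then $\Lambda_n^\perp$ is $n$ times the inverse different, so its nonzero points satisfy $\prod_v|\xi_v|_v\ge(n/\delta)^d$. This proves~(i).

For~(ii), enclose the indicator of $\{1\le|x|_v<e^\eta\}$ between two nonnegative smooth compactly supported functions with integrals $\omega_v\eta\, e^{O(\varepsilon)}$. These depend only on $\varepsilon$ and on whether $v$ is real or complex. Let $\phi_v$ be either all the minorants or all the majorants. Choose $y_v>0$ with $u(y_v)=\eta m_v$. By Poisson summation,
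$$
\sum_{x\in\Lambda_n}\prod_v\phi_v(x_v/y_v)
=Y_n\,e^{\eta\sum m_v}\sum_{\xi\in y\Lambda_n^\perp}\prod_v\widehat\phi_v(\xi_v).
$$
The nonzero points of $y\Lambda_n^\perp$ still satisfy $\prod_v|\xi_v|_v\ge(n/\delta)^d\ge1$. In particular this lattice is $1$-separated in the supremum norm, and comparison with an integral gives
$$
\sum_{\xi\in y\Lambda_n^\perp}\prod_v(1+|\xi_v|_v)^{-2}\le C_0^N
$$
with $C_0$ absolute. Since $\widehat\phi_v(\xi)\ll_\varepsilon(1+|\xi|_v)^{-3}$, the terms with $\xi\ne0$ contribute at most $C_1(\varepsilon)^N(\delta/n)^d$. For large $C$ this is less than half the term $\xi=0$, and~(ii) follows.
\end{proof}

Our main tool is the following test function. It is a truncation of $|x|_v^{-s}$, the kind of function that determines the sharp constant in Pitt's inequality, see~\cite{Be}.

\begin{lemma}\label{lem:test}
Fix $\varepsilon>0$. For every sufficiently large $\sigma$ there is a Schwartz--Bruhat function $f_v$ on $K_v$, with $\widehat f_v$ compactly supported, such that
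\begin{equation}\label{eq:low}
f_v(x)\ge\exp\Bigl(-su(x)-\frac{u(x)^2}{2r\sigma^2}\Bigr)
\qquad\text{whenever } |u(x)|\le\sigma^{3/2},
\end{equation}
and
\begin{equation}\label{eq:norm}
\|\widehat f_v\|_r^{2k}\le e^{\varepsilon}\gamma_v^{-2k}\bigl(\omega_v\sqrt{2\pi}\,\sigma\bigr)^{2k-1}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a nonzero Schwartz--Bruhat function $\varphi\ge0$ such that $\widehat\varphi\ge0$ has compact support. In the nonarchimedean case take the indicator of $\cO_v$. Otherwise take $\widehat\varphi=b*b$ for an even nonnegative bump function $b$.

Let $\psi(y)=\exp(-u(y)^2/(2r\sigma^2))$ if $|u(y)|\le2\sigma^{3/2}$, and $\psi(y)=0$ otherwise. Put
$$
f(x)=\int\varphi(x/y)|y|_v^{-s}\psi(y)\,d^\times y.
$$
Since $\psi$ has compact support in $K_v^*$, this is a Schwartz--Bruhat function and $\widehat f$ has compact support. For $x,\xi\ne0$, changes of variable give
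\begin{align*}
f(x)&=|x|_v^{-s}\int\varphi(z)|z|_v^s\,\psi(x/z)\,d^\times z,\\
\widehat f(\xi)&=|\xi|_v^{-1/r}\int\widehat\varphi(z)|z|_v^{1-s}\,\psi(z/\xi)\,d^\times z.
\end{align*}
As $\sigma\to\infty$, the ratio $\psi(x/z)/\psi(x)$ tends to $1$, uniformly for $|u(x)|\le\sigma^{3/2}$ and $z$ in a compact subset of $K_v^*$. For these $x$ we therefore have
$$
f(x)\ge(1-o(1))Z(\varphi,s)|x|_v^{-s}\psi(x).
$$
By Minkowski's integral inequality,
$$
\|\widehat f\|_r\le Z(\widehat\varphi,1-s)\Bigl(\int\psi^r\,d^\times y\Bigr)^{1/r},
$$
and $\int\psi^r\,d^\times y\sim\omega_v\sqrt{2\pi}\,\sigma$. It remains to divide $f$ by $(1-o(1))Z(\varphi,s)$ and apply~\eqref{eq:Tate}.
\end{proof}

Finally, we put the argument of~\cite{BW} in a form that accepts any set in place of the odd numbers.

\begin{lemma}\label{lem:amp}
Let $K\subseteq F$ be fields, let $\tau\in F$ be transcendental over $K$, and let $\cP\subseteq K^*$ have cardinality $P$. Suppose that $\alpha,\beta>0$ satisfy $\alpha P^{k-1}\ge\beta$, and that
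\begin{itemize}
\item[(a)] every $\cQ\subseteq\cP$ with $\#\cQ\ge P/4$ has $\rE_k^+(\cQ)\ge\alpha P^{2k-1}$;
\item[(b)] there is a set $\cW$ with $\#\cW\le P^k/\beta$ such that $x_1\cdots x_k\in\cW$ for all but at most $2^{-k-1}P^k$ tuples in $\cP^k$.
\end{itemize}
Let $L=\lceil(\alpha/\beta)^{1/(2k-2)}P^{1/2}\rceil$ and $\cA=\{x\tau^j:x\in\cP,\ 1\le j\le L\}$. Then every partition $\cA=\cB\sqcup\cC$ satisfies
$$
\max\{\rE_k^+(\cB),\rE_k^\times(\cC)\}\gg(\alpha\beta^2)^{1/3}(\#\cA)^{(4k-1)/3}.
$$
\end{lemma}

\begin{proof}
We have $\#\cA=LP$. If $\#\cB\ge LP/2$, then $\#(\cB\cap\tau^j\cP)\ge P/4$ for at least $L/4$ values of $j$. By~(a),
$$
\rE_k^+(\cB)\gg U:=\alpha LP^{2k-1}.
$$
Otherwise $\#\cC\ge LP/2$. By~(b), at least $2^{-k-1}(LP)^k$ tuples in $\cC^k$ then have their product in $\bigcup_{j=1}^{kL}\tau^j\cW$. The Cauchy--Schwarz inequality gives
$$
\rE_k^\times(\cC)\gg U':=\beta L^{2k-1}P^k.
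$$
By the choice of $L$, the numbers $U$ and $U'$ have the same order. So both have the order of $U^{1/3}(U')^{2/3}=(\alpha\beta^2)^{1/3}(LP)^{(4k-1)/3}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:R} and~\ref{thm:p}}

\subsection{Construction}

Let $K$ run through one of the two families. We fix, in this order, a small $\varepsilon$, a large $\sigma$ and a large $C$, and then let $N\to\infty$. Take the least $n$ with $Y_n\ge C^N$. The constants in $O(\varepsilon N)$ do not depend on $\varepsilon$, $\sigma$ or $C$. Put
$$
V=\prod_{v\in S}\omega_v\sqrt{2\pi e}\,\sigma.
$$

Let $\cJ$ be the set of $m\in\Z^S$ with
$$
\sum_vm_v=0,\qquad\sum_v(\eta m_v)^2\le\sigma^2N,\qquad\max_v|\eta m_v|\le\sigma^{3/2}-\eta.
$$
Then
$$
\#\cJ=e^{O(\varepsilon N)}\bigl(\sqrt{2\pi e}\,\sigma/\eta\bigr)^N.
$$
For the upper bound, compare with the volume of a ball of radius $(\sigma/\eta+1/2)\sqrt N$. For the lower bound, take a centred discrete Gaussian on $\Z$ with variance about $(1-\varepsilon)\sigma^2/\eta^2$, restricted to the allowed range. Its entropy is $\log(\sqrt{2\pi e}\,\sigma/\eta)+O(\varepsilon)$. Choose a vector whose empirical distribution is symmetric and tends to this one. All its rearrangements lie in $\cJ$, and Stirling's formula counts them.

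Choose the same number of points, as large as possible, from each set $\Lambda_n\cap\cZ(m)$ with $m\in\cJ$. Let $\cP\subseteq K^*$ be their union and let $P=\#\cP$. By Lemma~\ref{lem:count}(ii),
\begin{equation}\label{eq:P}
P=e^{O(\varepsilon N)}Y_nV.
\end{equation}

\subsection{Additive energy}

Let $G(x)=\prod_{v\in S}f_v(x_v)$, with $f_v$ from Lemma~\ref{lem:test}. Every $x\in\cP$ satisfies
$$
0\le\sum_vu(x_v)\le\varepsilon N,\qquad\sum_vu(x_v)^2\le(\sigma+\eta)^2N,\qquad|u(x_v)|\le\sigma^{3/2}.
$$
So~\eqref{eq:low} gives
\begin{equation}\label{eq:G}
G(x)^{2k}\ge\exp\bigl(-(2k-1)N/2-O(\varepsilon N)\bigr),\qquad x\in\cP.
\end{equation}

The dual group of $\Lambda_n$ is $K_S/\Lambda_n^\perp$, which has volume $Y_n$. By Poisson summation, the Fourier transform of the restriction of $G$ to $\Lambda_n$ is
$$
\widetilde G(\theta)=Y_n\sum_{\xi\in\Lambda_n^\perp}\prod_v\widehat f_v(\theta_v+\xi_v).
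$$
By Lemma~\ref{lem:count}(i), the summands have disjoint supports. Hence, for the probability measure on the dual group,
$$
\|\widetilde G\|_r^{2k}=Y_n\prod_v\|\widehat f_v\|_r^{2k}.
$$
For $\cQ\subseteq\cP$, Parseval's identity and H\"older's inequality give
$$
\Bigl(\sum_{x\in\cQ}G(x)\Bigr)^{2k}\le\rE_k^+(\cQ)\,\|\widetilde G\|_r^{2k}.
$$
Inserting~\eqref{eq:norm} and~\eqref{eq:G}, we obtain
$$
\rE_k^+(\cQ)\ge e^{-O(\varepsilon N)}\,\frac{(\#\cQ)^{2k}}{Y_nV^{2k-1}}\prod_v\gamma_v^{2k}.
$$
By~\eqref{eq:P}, condition~(a) of Lemma~\ref{lem:amp} holds with
\begin{equation}\label{eq:alpha}
\alpha=e^{-O(\varepsilon N)}\,V^{-(2k-2)}\prod_v\gamma_v^{2k}.
\end{equation}

\subsection{Products}

The cell index $m$ of a uniformly random element of $\cP$ is uniform on $\cJ$. Its coordinates are exchangeable and have sum zero. So if $\rho=\mathbb E\,m_v^2\le\sigma^2/\eta^2$, then $\mathbb E\,m_vm_w=-\rho/(N-1)$ for $v\ne w$. For an independent copy $m'$ this gives
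$$
\mathbb E\,\langle m,m'\rangle^2=\sum_{v,w}(\mathbb E\,m_vm_w)^2\le2N\rho^2.
$$
By Chebyshev's inequality, the sum of $k$ independent copies has Euclidean norm at most $(\sqrt k\,\sigma/\eta+1)\sqrt N$ with probability $1-o(1)$.

Let $m^*$ be the cell index of the product of the $k$ elements. In a function field it equals this sum. In a number field each of its coordinates is larger by an integer in $[0,k-1]$. Thus, with probability $1-o(1)$,
$$
\|m^*\|_2\le(\sqrt k\,\sigma/\eta+k)\sqrt N,\qquad0\le\eta\sum_vm_v^*\le k\varepsilon N.
$$
There are at most $e^{O(\varepsilon N)}(\sqrt{2\pi ek}\,\sigma/\eta)^N$ such vectors. Let $\cW$ be the set of points of $\Lambda_{n'}$ in the corresponding cells. By Lemma~\ref{lem:count}(ii) and~\eqref{eq:Y},
$$
\#\cW\le e^{O(\varepsilon N)}\,Y_n^k\,\Omega^{k-1}k^{N/2}V.
$$
Hence condition~(b) of Lemma~\ref{lem:amp} holds with
\begin{equation}\label{eq:beta}
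\beta=e^{-O(\varepsilon N)}\,k^{-N/2}(V/\Omega)^{k-1}.
\end{equation}

\subsection{Final estimate}

The condition $\alpha P^{k-1}\ge\beta$ holds when $C$ is large. The element $\tau$ exists because $K$ is countable, while $\R$ and $\F_p((t))$ are not. So Lemma~\ref{lem:amp} applies, and its set $\cA$ satisfies $N\ll\log\#\cA\ll_{\varepsilon,\sigma,C}N$.

When we combine~\eqref{eq:alpha} and~\eqref{eq:beta}, the powers of $V$ cancel:
$$
\alpha\beta^2=e^{-O(\varepsilon N)}\,\Phi,\qquad\Phi=\Omega^{-(2k-2)}\prod_{v\in S}\frac{\gamma_v^{2k}}{k}.
$$
It now suffices to prove that $\Phi\ge e^{cN}$ for some $c>0$. Indeed, $\Phi$ does not depend on $\varepsilon$, so for small $\varepsilon$ the factor $(\alpha\beta^2)^{1/3}$ then exceeds a fixed positive power of $\#\cA$.

\subsubsection*{Case I: number fields, $k\ge5$}
By Lemma~\ref{lem:NF}, it is enough to show that $\gamma_v^{2k}/k$ exceeds $\delta^{k-1}$ at real places and $\delta^{2k-2}$ at complex places. Here $s\le1/10$.

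At a real place,
$$
\gamma_v=4k\,\pi^{1/2-s}\,\frac{\Gamma(1+s/2)}{\Gamma((1-s)/2)}\ge4k\cdot1.58\cdot\frac{0.97}{2}>3k,
$$
so $\gamma_v^{2k}/k>225^{k-1}$. At a complex place,
$$
\frac{\gamma_v^{2k}}{k}=4k\,(4\pi k)^{2k-2}\Bigl(\frac{\Gamma(1+s)}{\Gamma(1-s)}\Bigr)^{1/s}.
$$
With $\gamma_0$ denoting Euler's constant,
$$
\frac1s\log\frac{\Gamma(1+s)}{\Gamma(1-s)}=-2\gamma_0-\sum_{j\ge1}\frac{2\zeta(2j+1)}{2j+1}s^{2j}>-1.163.
$$
Therefore
$$
\log\frac{\gamma_v^{2k}}{k\delta^{2k-2}}>(2k-2)\log\frac{4\pi k}{\delta}+\log(4k)-1.163.
$$
The right side exceeds $0.05$ for $k=5$ and $1.6$ for $k=6$. For $k\ge7$ it is positive because $4\pi k>\delta$. This proves Theorem~\ref{thm:R}.

\subsubsection*{Case II: function fields, $k\ge3$}
Now $\gamma_v=\gamma(k):=\sum_{j=0}^{2k-2}p^{-j/k}$, which increases with $k$. By Lemma~\ref{lem:FF},
$$
\Phi^{1/N}\to\Phi_k:=\frac{\gamma(k)^{2k}}{k\,p^{4(k-1)/(p-1)}}.
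$$
Direct calculation gives the following lower bounds.
$$
\begin{array}{c|cccc}
p&2&3&5&7\\ \hline
\Phi_3&1.74&1.73&1.70&1.65\\
\Phi_4&8.8&8.7&8.4&8.0
\end{array}
$$
For these primes we also have $\gamma(5)^2>\frac54p^{4/(p-1)}$. Hence, for $k\ge4$,
$$
\frac{\Phi_{k+1}}{\Phi_k}\ge\frac{k}{k+1}\cdot\frac{\gamma(5)^2}{p^{4/(p-1)}}>1.
$$
So $\Phi_k>1$ for all $k\ge3$, which proves Theorem~\ref{thm:p}.\qed

\section{Proof of Theorem~\ref{thm:SP}}

\subsection{Counting sums and products}

We keep the fields of Lemma~\ref{lem:FF}. For $a>0$ let
$$
\cJ(a)=\Bigl\{m\in\Z^S:\sum_vm_v=0,\ \sum_v|m_v|\le aN\Bigr\}.
$$
Then
\begin{equation}\label{eq:H}
\frac{\log\#\cJ(a)}{N}\to H(a):=\operatorname{arsinh}a+a\operatorname{arsinh}(1/a).
\end{equation}
To see this, put $w=(\sqrt{1+a^2}-1)/a$. We have
$$
\#\cJ(a)\le w^{-aN}\Bigl(\frac{1+w}{1-w}\Bigr)^N=e^{H(a)N}.
$$
Conversely, the distribution on $\Z$ proportional to $w^{|j|}$ has mean absolute value $a$ and entropy $H(a)$. We truncate it symmetrically and count rearrangements, as before.

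Fix $\lambda>\log q+D$ and choose $n$ with $(n-g)\log p=(\lambda+o(1))N$. Then $n-2N>2g-2$ for large $N$, so~\eqref{eq:RR} applies to all $m$ of sum zero. Define
$$
\cA=\bigsqcup_{m\in\cJ(a)}\bigl(\Lambda_n\cap\cZ(m)\bigr).
$$
By~\eqref{eq:RR} and~\eqref{eq:H},
\begin{equation}\label{eq:size}
\frac{\log\#\cA}{N}\to\lambda+h_0,\qquad h_0=H(a)+\log(1-1/q).
\end{equation}

A product of two elements of $\cA$ lies in $\Lambda_{2n}\cap\cZ(m)$ for some $m\in\cJ(2a)$. Since $p^{2n-g}=e^{(2\lambda+D+o(1))N}$, the same formulas give
\begin{equation}\label{eq:prod}
\frac{\log\#(\cA\cdot\cA)}{N}\le2\lambda+h_\times+o(1),
\end{equation}
where $h_\times=D+H(2a)+\log(1-1/q)$.

The poles in $S$ of an element of $\cA$ have total order at most $aN/2$. So an element of $\cA+\cA$ lies in $\Lambda_n$, and its pole orders $e_v\ge0$ satisfy $\sum_{v\in S}e_v\le aN$. As $n>2g-2$, the argument for~\eqref{eq:RR} shows that exactly
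$$
p^{n+1-g}\,q^{\sum e_v}(1-1/q)^{\#\{v:\,e_v>0\}}
$$
elements of $\Lambda_n$ have these pole orders. For $0<z<1$ we have $q^{\sum e_v}\le(q/z)^{aN}z^{\sum e_v}$. Summing over the $e_v$ gives
$$
\#(\cA+\cA)\le p^{n+1-g}\,(q/z)^{aN}\Bigl(\frac{1-z/q}{1-z}\Bigr)^N.
$$
With $z=a/(a+1)$ this becomes
\begin{equation}\label{eq:sum}
\frac{\log\#(\cA+\cA)}{N}\le\lambda+h_++o(1),
\end{equation}
where $h_+=a\log(q+q/a)+\log(1+a-a/q)$.

\subsection{Concluding the proof}

We choose $a$ and $\lambda$ as follows. The values of $h_0$ are rounded down, and the other computed values are rounded up.
$$
\begin{array}{c|cc|cccc}
p&a&\lambda&\log q+D&h_0&h_+&h_\times\\ \hline
2&5&4.306&2.773&3.018&9.402&5.096\\
3&3&4.286&3.296&2.683&8.755&4.469\\
5&2&4.472&4.024&2.365&8.321&3.849\\
7&5/3&4.705&4.541&2.211&8.238&3.533
\end{array}
$$
In each row $\lambda>\log q+D$ and
$$
\frac{\max\{\lambda+h_+,\,2\lambda+h_\times\}}{\lambda+h_0}<1.8717.
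$$
The theorem now follows from~\eqref{eq:size}, \eqref{eq:prod} and~\eqref{eq:sum} on letting $N\to\infty$.\qed

\section{Comments}

Under the Generalised Riemann Hypothesis, root discriminants of fields of large degree are at least $8\pi e^{\gamma_0}+o(1)\approx44.76$, see~\cite{HMR}. This leaves room for better towers to settle the real cases $k=3,4$ by our argument, but it rules out the threshold $38.8$ for $k=2$.

The curves of Lemma~\ref{lem:FF} already attain the Drinfeld--Vl\u adu\c t bound, and yet $\Phi_2\approx0.74$ for $p=2$. So if $\vartheta_2>7/3$ in either setting, a proof seems to need a different construction. The exact values of $\vartheta_k$, and the best exponent in Theorem~\ref{thm:SP}, also remain unknown.

\begin{thebibliography}{99}

\bibitem{BW} A. Balog and T. D. Wooley, `A low-energy decomposition theorem', {\it Q. J. Math.}, {\bf 68} (2017), 207--226.

\bibitem{Be} W. Beckner, `Pitt's inequality and the uncertainty principle', {\it Proc. Amer. Math. Soc.}, {\bf 123} (1995), 1897--1905.

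\bibitem{BSSZ} T. F. Bloom, W. Sawin, C. Schildkraut and D. Zhelezov, `The sum-product conjecture is false for real numbers', arXiv:2605.28781.

\bibitem{HM} F. Hajir and C. Maire, `Tamely ramified towers and discriminant bounds for number fields II', {\it J. Symbolic Comput.}, {\bf 33} (2002), 415--423.

\bibitem{HMR} F. Hajir, C. Maire and R. Ramakrishna, `Cutting towers of number fields', {\it Ann. Math. Qu\'ebec}, {\bf 45} (2021), 321--345; arXiv:1901.04354.

\bibitem{Ih} Y. Ihara, `Some remarks on the number of rational points of algebraic curves over finite fields', {\it J. Fac. Sci. Univ. Tokyo}, {\bf 28} (1981), 721--724.

\bibitem{JS} X. Jia and J. Shen, `Bounds for the real sum-product exponent', arXiv:2612.49722.

\bibitem{Mu} A. Mudgal, `Energy estimates in sum-product and convexity problems', {\it Amer. J. Math.}

\bibitem{RSS} M. Rudnev, I. D. Shkredov and S. Stevens, `On the energy variant of the sum-product conjecture', {\it Rev. Mat. Iberoam.}, {\bf 36} (2020), 207--232.

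\bibitem{Sh} G. Shakan, `On higher energy decompositions and the sum-product phenomenon', arXiv:1803.04637.

\bibitem{Ta} J. Tate, `Fourier analysis in number fields and Hecke's zeta-functions', {\it Algebraic Number Theory}, Academic Press, 1967, 305--347.

\bibitem{TV} M. A. Tsfasman and S. G. Vl\u adu\c t, `Infinite global fields and the generalized Brauer--Siegel theorem', {\it Moscow Math. J.}, {\bf 2} (2002), 329--402.

\bibitem{TVZ} M. A. Tsfasman, S. G. Vl\u adu\c t and Th. Zink, `Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound', {\it Math. Nachr.}, {\bf 109} (1982), 21--28.

\bibitem{ZZW} K. Zhang, Y. Zeng and Y. Wang, `Ideal-smooth sets and an explicit upper bound for the real sum-product exponent', arXiv:2610.05725.

\end{thebibliography}

\end{document}
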